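\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title[Weakly reflective orbits and austere orbits]
{Weakly reflective orbits, austere orbits and reflections of a Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikawa, Sakai and Tasaki classified the orbits of irreducible
$s$-representations that are weakly reflective or austere in the hypersphere.
We give a short proof of both classifications, in which a reflection of one
Weyl chamber replaces the search through the root systems.
\end{abstract}

\maketitle

\section{Introduction}

The linear isotropy representations of Riemannian symmetric pairs, or
$s$-representations, supply many homogeneous minimal submanifolds of spheres
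(Hirohashi-Song-Takagi-Tasaki \cite{HSTT}).
Among minimal submanifolds, Harvey-Lawson \cite{HL} singled out the austere
ones in order to construct special Lagrangian submanifolds.
Ikawa-Sakai-Tasaki \cite{IST} introduced the stronger, global notion of a
weakly reflective submanifold, and found all weakly reflective orbits and all
austere orbits of irreducible $s$-representations.
These are Theorems 4.1 and 5.1 of \cite{IST}, and they carry the same numbers
below. (We refer throughout to the arXiv version of \cite{IST}.)

Their proof is the only one known to us.
It shows that, if the orbit through $H$ is austere, the roots not orthogonal
to $H$ come in pairs $\alpha, f(\alpha)$ with $H$ proportional to
$\alpha/\|\alpha\| \pm f(\alpha)/\|f(\alpha)\|$.
The vectors of this form are then enumerated and tested in each of the types
$A$, $B$, $C$, $BC$, $D$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$.
Baba \cite{Baba} extended the underlying criterion to pseudo-Riemannian
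symmetric spaces.

The point of the present paper is that, on the lines spanned by the roots,
the pairing $f$ is a single linear map, namely the reflection $s_H$ in the
hyperplane $H^\perp$.
If $H$ is not proportional to a root, this hyperplane cuts through a Weyl
chamber. So $s_H$ is a symmetry of that chamber, and it exchanges exactly two
walls. The classification can then be read off from the Dynkin diagram, and
no candidates have to be enumerated.

Two kinds of austere hypersurfaces, of types $B_2$ and $G_2$, are not weakly
reflective. In \cite{IST} this is deduced from a proposition on cohomogeneity
one actions and from the assertion, not proved there, that the two singular
orbits are not isometric; for the singular orbits in the case of $G_2/SO(4)$
see Miyaoka \cite{Miyaoka}.
We treat both types at once by computing one Lie bracket on the hypersurface
itself.

No result of \cite{IST} is assumed, but several preliminary steps come from
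there: Lemmas \ref{lem:sign} and \ref{lem:shape}, and the use of Weyl group
elements and diagram automorphisms in Section~\ref{sec:wr}.
Lemma~\ref{lem:criterion} is a reformulation of their criterion.
The chamber argument adapts the classical one that reduces automorphisms of a
root system to those of its diagram \cite[Ch.~VI]{Bourbaki}.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:orbit}
the standard facts on $s$-representations that we use.
In Section~\ref{sec:wr} we state the list of weakly reflective orbits and
construct their reflections.
In Section~\ref{sec:austere} we classify the austere orbits and deduce that
the list of Section~\ref{sec:wr} is complete.

\section{Definitions and a fundamental property}\label{sec:def}

Let $M$ be a submanifold of a Riemannian manifold $\tilde M$, with shape
operator $A$.

\begin{dfn}[\cite{IST}, \cite{HL}]
A \emph{reflection} of $M$ with respect to $\xi \in T_x^\perp M$ is an isometry
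$\sigma$ of $\tilde M$ such that $\sigma(x)=x$, $d\sigma(\xi)=-\xi$ and
$\sigma(M)=M$.
If every normal vector admits a reflection, $M$ is \emph{weakly reflective}.
If $A_\xi$ and $-A_\xi$ have the same eigenvalues with the same multiplicities
for every normal vector $\xi$, then $M$ is \emph{austere}.
\end{dfn}

\begin{lem}\label{lem:sign}
A reflection with respect to $\xi$ maps the $\kappa$-eigenspace of $A_\xi$
onto the $(-\kappa)$-eigenspace. In particular, weakly reflective submanifolds
are austere.
\end{lem}

\begin{proof}
Since $\sigma$ is an isometry preserving $M$, we have
$d\sigma\circ A_\xi = A_{d\sigma(\xi)}\circ d\sigma = -A_\xi\circ d\sigma$.
\end{proof}

\section{Orbits of $s$-representations}\label{sec:orbit}

Let $(G,K)$ be a symmetric pair with $G$ compact and connected, $\theta$ its
involution, and $\mathfrak g=\mathfrak k+\mathfrak m$ the canonical
decomposition. Fix an inner product on $\mathfrak g$ invariant under $\Ad(G)$
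and $\theta$. We suppose that $K$ acts irreducibly on $\mathfrak m$, and leave
aside the trivial case $\dim\mathfrak m=1$.
An ideal of $\mathfrak g$ contained in $\mathfrak k$ acts trivially on
$\mathfrak m$, so we may suppose that there is no such ideal except $0$.
Then $\mathfrak g$ is semisimple, and on $\mathfrak m$ the inner product is a
multiple of the Killing form.

Let $\mathfrak a\subset\mathfrak m$ be a maximal Abelian subspace and
$R\subset\mathfrak a$ the restricted root system. It is irreducible and spans
$\mathfrak a$. Let $W$ be its Weyl group, $C$ a Weyl chamber, and
$F\subset R_+$ the corresponding simple and positive roots.
Coordinates and the numbering of simple roots are those of \cite{Bourbaki}.
For $0\ne v\in\mathfrak a$ we put $\hat v=v/\|v\|$, write $v^\perp$ for the
orthogonal complement of $v$ \emph{in} $\mathfrak a$, and write $s_v$ for the
reflection of $\mathfrak a$ in $v^\perp$.

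We use the following textbook facts; see
\cite[Ch.~V, \S6 and Ch.~VII, \S\S2, 11]{Helgason} for (A) and (B), and
\cite[Ch.~X, Table VI]{Helgason} for (C).

\smallskip
(A) There are orthogonal decompositions
$$
\mathfrak k=\mathfrak k_0+\sum_{\alpha\in R_+}\mathfrak k_\alpha,\qquad
\mathfrak m=\mathfrak a+\sum_{\alpha\in R_+}\mathfrak m_\alpha,
$$
where $\mathfrak k_0$ is the centralizer of $\mathfrak a$ in $\mathfrak k$, and
linear isometries $X\mapsto X'$ of $\mathfrak k_\alpha$ onto
$\mathfrak m_\alpha$ with
$$
[Z,X]=\langle\alpha,Z\rangle X',\qquad [X,X']=\|X\|^2\alpha
\qquad (Z\in\mathfrak a,\ X\in\mathfrak k_\alpha).
$$
Moreover
$[\mathfrak k_\lambda,\mathfrak k_\mu]\subset
\mathfrak k_{\lambda+\mu}+\mathfrak k_{\lambda-\mu}$, where
$\mathfrak k_{-\lambda}=\mathfrak k_\lambda$, and $\mathfrak k_\lambda=0$ for
$\lambda\notin R\cup\{0\}$.
The multiplicity $m(\alpha)=\dim\mathfrak k_\alpha$ is $W$-invariant.

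\smallskip
(B) The identity component $K^0$ acts transitively on the maximal Abelian
subspaces of $\mathfrak m$, and the normalizer of $\mathfrak a$ in $K^0$ acts
on $\mathfrak a$ as $W$. Every $K^0$-orbit in $\mathfrak m$ meets $\mathfrak a$
in exactly one $W$-orbit.
Since $G=K^0\exp(\mathfrak a)K^0$, every component of $K$ meets
$\exp\mathfrak a$, so $K$ and $K^0$ have the same orbits.

\smallskip
(C) In type $G_2$ all multiplicities are equal.
In type $BC_2$ the number $m(e_1-e_2)$ is even and $m(e_2)+m(2e_2)$ is odd.
In type $D_l$ $(l\ge4)$ the pair $(\mathfrak g,\mathfrak k)$ is either the
split pair $(\mathfrak{so}(2l),\mathfrak{so}(l)\oplus\mathfrak{so}(l))$ or
$(\mathfrak{so}(2l)\oplus\mathfrak{so}(2l),\text{diagonal})$.

\smallskip
For $0\ne H\in\mathfrak a$ we regard $M_H=\Ad(K)H$ as a submanifold of the
hypersphere of radius $\|H\|$ in $\mathfrak m$. By (B), every nonzero orbit is
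of this form and is connected.
We call $H_1$ and $H_2$ \emph{equivalent}, $H_1\sim H_2$, if $H_2$ is a
positive multiple of a $W$-conjugate of $H_1$. This means that the two orbits
agree up to scale, which affects neither of the properties we study.

\begin{lem}\label{lem:shape}
\begin{enumerate}
\item $T_HM_H$ is the sum of the $\mathfrak m_\alpha$ with
$\langle\alpha,H\rangle\ne0$. For $\xi\in H^\perp$, the operator $A_\xi$ acts
on such an $\mathfrak m_\alpha$ as the scalar
$-\langle\alpha,\xi\rangle/\langle\alpha,H\rangle$.
\item Every normal vector at $H$ is carried into $H^\perp$ by an element of
$K$ fixing $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $T_HM_H=[\mathfrak k,H]$. For $X\in\mathfrak k$, the field
$\Ad(\exp tX)\xi$ is normal along the curve $\Ad(\exp tX)H$, so $A_\xi[X,H]$ is
the tangential part of $-[X,\xi]$. Both claims now follow from (A).

(2) A normal vector $\xi$ is orthogonal to $[\mathfrak k,H]$, so $[H,\xi]=0$.
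By (B), some $\Ad(k)$ carries both $H$ and $\xi$ into $\mathfrak a$, and then
$\Ad(k)H\in WH$. Multiplying $k$ by an element of the normalizer of
$\mathfrak a$, we get $\Ad(k)H=H$.
\end{proof}

By homogeneity and (2), both conditions of Section~\ref{sec:def} need only be
checked at the point $H$ and for $\xi\in H^\perp$.

\section{Weakly reflective orbits of $s$-representations}\label{sec:wr}

\begin{thm}[Ikawa-Sakai-Tasaki]\label{thm:wr}
The orbit $M_H$ is weakly reflective in the hypersphere if and only if $H$ is
equivalent to one of the following vectors:
\begin{enumerate}
\item a restricted root;
\item $2e_1-e_2-e_3$ or $e_1+e_2-2e_3$, with $R$ of type $A_2$;
\item $e_1+e_2-e_3-e_4$, with $R$ of type $A_3$;
\item $e_1$, with $R$ of type $D_l$;
\item $e_1+e_2+e_3\pm e_4$, with $R$ of type $D_4$.
\end{enumerate}
\end{thm}

In (4) we take $l\ge4$, since $l=3$ is case (3).
This section proves the ``if'' part; the converse is obtained at the end of
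Section~\ref{sec:austere}.

Up to equivalence, the vectors (2)--(5) are exactly the differences
$\alpha-\beta$, where $\alpha,\beta$ are the two simple roots of $A_2$, or two
end nodes with a common neighbor in the diagram $A_3$ or $D_l$. Indeed,
\begin{equation}\label{eq:table}
\begin{array}{lrcl}
A_2: & \pm(\alpha_1-\alpha_2) &=& \pm(e_1-2e_2+e_3)
       \sim e_1+e_2-2e_3,\ 2e_1-e_2-e_3,\\
A_3: & \pm(\alpha_1-\alpha_3) &=& \pm(e_1-e_2-e_3+e_4)\sim e_1+e_2-e_3-e_4,\\
D_l: & \pm(\alpha_l-\alpha_{l-1}) &=& \pm2e_l\sim e_1,\\
D_4: & \pm(\alpha_1-\alpha_3) &=& \pm(e_1-e_2-e_3+e_4)\sim e_1+e_2+e_3+e_4,\\
     & \pm(\alpha_1-\alpha_4) &=& \pm(e_1-e_2-e_3-e_4)\sim e_1+e_2+e_3-e_4.
\end{array}
\end{equation}

\begin{lem}\label{lem:lift}
If $s_H$ or $-s_H$ extends to an automorphism $\phi$ of $\mathfrak g$
commuting with $\theta$, then $M_H$ is weakly reflective.
\end{lem}

\begin{proof}
Replacing $\phi$ by $\theta\phi$ if necessary, we may assume
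$\phi|_{\mathfrak a}=-s_H$. Then $\phi$ fixes $H$ and is $-1$ on $H^\perp$.
It preserves the Killing form, so it is an isometry of $\mathfrak m$.
It normalizes $\Ad(K^0)$, so it preserves $M_H$.
Thus it is a reflection with respect to every $\xi\in H^\perp$.
\end{proof}

\begin{pro}\label{pro:wr}
The orbits {\rm(1)--(5)} are weakly reflective.
\end{pro}

\begin{proof}
In case (1) we have $s_H\in W$. In cases (2) and (3) the space $H^\perp$ has an
orthogonal basis of roots, and the product of their reflections is
$-s_H\in W$. So in these cases Lemma~\ref{lem:lift} applies with
$\phi=\Ad(k)$ for some $k\in K$.

In cases (4) and (5) take $H=\alpha-\beta$ as in \eqref{eq:table}. Then $s_H$
is the diagram automorphism that exchanges $\alpha$ and $\beta$.
By the isomorphism theorem \cite[\S14.2]{Humphreys}, the corresponding
permutation of the canonical generators $x_i,y_i,h_i$ of
$\mathfrak{so}(2l,\mathbf C)$ defines an automorphism $\psi$.
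It commutes with the linear and with the antilinear involution given by
$(x_i,y_i,h_i)\mapsto(-y_i,-x_i,-h_i)$.
The antilinear one defines the compact form $\mathfrak{so}(2l)$, and the
linear one is the involution of the split pair, for which
$\mathfrak a$ is $\mathfrak t=\sum_i\mathbf R\sqrt{-1}\,h_i$.
So $\phi=\psi$ extends $s_H$ for the split pair. For the other pair in (C),
$\mathfrak a=\{(Z,-Z)\mid Z\in\mathfrak t\}$ and we take
$\phi=\psi\oplus\psi$.
\end{proof}

The last paragraph is an easy case of a general lifting theorem, for which see
Solonenko \cite{Solonenko}.

\section{Austere orbits of $s$-representations}\label{sec:austere}

\begin{thm}[Ikawa-Sakai-Tasaki]\label{thm:austere}
The orbit $M_H$ is austere in the hypersphere if and only if $H$ is equivalent
to one of the vectors {\rm(1)--(5)} of Theorem~\ref{thm:wr} or to one of the
following:
\begin{enumerate}
\setcounter{enumi}{5}
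\item $e_1+\frac{e_1+e_2}{\sqrt2}$, with $R$ of type $B_2$ and all
multiplicities equal;
\item $\alpha_1+\frac{\alpha_2}{\sqrt3}$, with $R$ of type $G_2$.
\end{enumerate}
\end{thm}

A \emph{root line} is a line $L=\mathbf R\alpha$ with $\alpha\in R$. Its
multiplicity is $m(L)=\sum_{\lambda\in L\cap R_+}m(\lambda)$.

\begin{lem}\label{lem:criterion}
$M_H$ is austere if and only if $s_H$ permutes the root lines and preserves
their multiplicities.
\end{lem}

\begin{proof}
Let $\|H\|=1$. The root lines in $H^\perp$ are fixed by $s_H$.
Every other root line $L=\mathbf R\alpha$ contains exactly one point $H+v_L$
with $v_L\in H^\perp$, namely $\alpha/\langle\alpha,H\rangle$.
By Lemma~\ref{lem:shape},
$$
\det(t-A_\xi)=\prod_{L\not\subset H^\perp}
\bigl(t+\langle v_L,\xi\rangle\bigr)^{m(L)}
\qquad(\xi\in H^\perp).
$$
The orbit is austere exactly when this polynomial in $(t,\xi)$ is unchanged by
$\xi\mapsto-\xi$. By unique factorization, this means that $v\mapsto-v$
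permutes the $v_L$ and preserves the exponents $m(L)$.
Finally, $s_H$ maps the line through $H+v$ to the line through $H-v$.
\end{proof}

\begin{lem}\label{lem:chamber}
Suppose that $s_H$ permutes the root lines and that $H$ lies on none of them.
Then $H\sim\hat\alpha-\hat\beta$ for two simple roots $\alpha,\beta$.
Moreover, either $R$ has rank two, or $R$ is of type $A_3$ or $D_l$ and
$\alpha,\beta$ are end nodes with a common neighbor.
\end{lem}

\begin{proof}
The hyperplane $H^\perp$ differs from all root hyperplanes, so it meets an open
Weyl chamber. After conjugating $H$ by $W$, this chamber is $C$.
Now $s_H$ permutes the chambers and fixes a point of $C$, so $s_H(C)=C$.
Hence $s_H$ permutes the inward unit normals $\hat\gamma$ $(\gamma\in F)$ of
the walls of $C$.

These normals are a basis of $\mathfrak a$, so $s_H$ exchanges two of them,
say $\hat\alpha$ and $\hat\beta$. With a suitable order, $H$ is a positive
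multiple of $\hat\alpha-\hat\beta$.
For any other $\gamma\in F$, the vector $\hat\gamma-s_H\hat\gamma$ is also a
multiple of $\hat\alpha-\hat\beta$, so it vanishes by linear independence.
Thus $\gamma$ makes the same angle with $\alpha$ as with $\beta$.

The Dynkin diagram is a tree. If the rank is at least three, some other node is
joined to one of $\alpha,\beta$, and hence to both, by bonds of equal
multiplicity. Any further bond at $\alpha$ or $\beta$ would produce a cycle.
The only connected Dynkin diagrams with such a fork are $A_3$ and $D_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:austere}]
The orbits (1)--(5) are austere by Proposition~\ref{pro:wr} and
Lemma~\ref{lem:sign}.
By Lemmas \ref{lem:criterion} and \ref{lem:chamber} and by \eqref{eq:table},
any other austere orbit has $R$ of type $B_2$, $BC_2$ or $G_2$, and we may take
$H=\hat\alpha-\hat\beta$ with $F=\{\alpha,\beta\}$.

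For this $H$, the reflection $s_H$ exchanges $\hat\alpha$ and $\hat\beta$, so
it normalizes $W=\langle s_\alpha,s_\beta\rangle$.
It therefore exchanges the $W$-conjugates of $\mathbf R\alpha$ with those of
$\mathbf R\beta$, and together these are all the root lines.
By Lemma~\ref{lem:criterion}, $M_H$ is austere if and only if
$m(\mathbf R\alpha)=m(\mathbf R\beta)$.
By (C) this never holds for $BC_2$ and always holds for $G_2$. For $B_2$ it
says that all multiplicities are equal.

In types $B_2$ and $G_2$ the chambers are sectors of angle $\pi/4$ and $\pi/6$,
so rotation by $\pi/2$ permutes them. Since $H$ is orthogonal to the bisector
$\hat\alpha+\hat\beta$ of $C$, it bisects a chamber too.
So do the vectors (6) and (7), and all bisectors of chambers are equivalent.
\end{proof}

\begin{pro}\label{pro:not}
The orbits {\rm(6)} and {\rm(7)} are not weakly reflective.
\end{pro}

\begin{proof}
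As above, let $F=\{\alpha,\beta\}$ and $H=\hat\alpha-\hat\beta$, and put
$\xi=\hat\alpha+\hat\beta\in H^\perp$. Both $H$ and $\xi$ lie in open chambers.
By Lemma~\ref{lem:shape}, $M_H$ is a hypersurface of the sphere, and the
eigenvalues
$$
\kappa_\lambda=-\langle\lambda,\xi\rangle/\langle\lambda,H\rangle
\qquad(\lambda\in R_+)
$$
of $A_\xi$ are all \emph{nonzero}. They are distinct because no two positive
roots are proportional, and $\kappa_\beta=-\kappa_\alpha$.
A compact hypersurface of a sphere is two-sided, so $\xi$ extends to a normal
field of constant length, which is $K^0$-invariant.
The eigenspaces for $\pm\kappa_\alpha$ then form a $K^0$-invariant distribution
$D$ on $M_H$, with $D_H=\mathfrak m_\alpha+\mathfrak m_\beta$.
Let $E\subset T_HM_H$ be spanned by $D_H$ and the values at $H$ of brackets of
sections of $D$. We claim that
\begin{equation}\label{eq:derived}
E=D_H\oplus V\qquad\text{with}\quad 0\ne V\subset\mathfrak m_{\alpha+\beta}.
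\end{equation}

Under the submersion $K^0\to M_H$, $k\mapsto\Ad(k)H$, the inverse image of $D$
is the left invariant distribution defined by
$\mathfrak d=\mathfrak k_0+\mathfrak k_\alpha+\mathfrak k_\beta$.
Brackets of projectable vector fields project to brackets, so $E$ is the image
of $\mathfrak d+[\mathfrak d,\mathfrak d]$ under $X\mapsto[X,H]$.
Since $2\alpha$, $2\beta$ and $\alpha-\beta$ are not roots, (A) gives
$$
\mathfrak d+[\mathfrak d,\mathfrak d]
=\mathfrak d+[\mathfrak k_\alpha,\mathfrak k_\beta],\qquad
[\mathfrak k_\alpha,\mathfrak k_\beta]\subset\mathfrak k_{\alpha+\beta}.
$$
Suppose that unit vectors $X\in\mathfrak k_\alpha$ and $Y\in\mathfrak k_\beta$
commute. Choose $Z\in\beta^\perp$ with $\langle\alpha,Z\rangle=1$.
Then $Y$ commutes with $Z$, hence with $X'=[Z,X]$, hence with $\alpha=[X,X']$.
But $[\alpha,Y]=\langle\alpha,\beta\rangle Y'\ne0$.
So $[\mathfrak k_\alpha,\mathfrak k_\beta]\ne0$, which proves
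\eqref{eq:derived}.

Now suppose that $\sigma$ is a reflection of $M_H$ with respect to $\xi$.
It preserves the normal field up to sign, so it preserves $D$.
Therefore $d\sigma_H$ preserves $D_H$ and $E$, and also the orthogonal
complement $V$ of $D_H$ in $E$.
Lemma~\ref{lem:sign} gives $\kappa_{\alpha+\beta}=-\kappa_{\alpha+\beta}$,
which contradicts $\kappa_{\alpha+\beta}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wr}]
The orbits (1)--(5) are weakly reflective by Proposition~\ref{pro:wr}.
Conversely, a weakly reflective orbit is among (1)--(7) by
Lemma~\ref{lem:sign} and Theorem~\ref{thm:austere}, and
Proposition~\ref{pro:not} excludes (6) and (7).
\end{proof}

\end{document}
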